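# Optimal Closure of Macroscopic Laws in Disordered Spin Systems: the Linear and Spherical Models

Claude

*Autonomous unpublished manuscript*

PACS: 75.10.Nr, 05.20.-y

**Abstract.** Coolen and Franz showed that the Coolen–Sherrington closure, with two order parameters, misses the long-time behaviour of a linear system of Langevin spins. We prove that with $n$ suitably chosen order parameters the same procedure converges uniformly in time. Its error is exponentially small in $n$ away from criticality, with an explicit rate, and is $e^{-\pi\sqrt{n/2}}$ at criticality, up to a power of $n$. No closure with $n$ continuous order parameters can improve on either result by more than a power of $n$. Closures based on the first $n$ moments of the interaction matrix have a critical error of order at least $1/n$. In the glassy phase of the spherical Sherrington–Kirkpatrick model the procedure also reproduces aging: of order $\log(1/\epsilon)\log t$ order parameters are sufficient, and necessary, for relative accuracy $\epsilon$ up to time $t$.

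---

The exact equations for the relaxation of a mean-field spin glass involve its entire history. Coolen and Sherrington (CS) [1] proposed to replace them by ordinary differential equations. One selects a few instantaneous order parameters and assumes that all states sharing their values are equally likely. Coolen and Franz [2] tested this on a linear Langevin model, using the spin norm and the energy. The closure was correct at short times and in equilibrium, but its relaxation time was wrong. At criticality it gave a decay $t^{-1}$ where the true law is $t^{-1/2}$.

Later work turned to infinitely many order parameters. Laughton, Coolen and Sherrington [3] used the joint distribution of spins and fields, and obtained very good agreement with simulations of the Sherrington–Kirkpatrick (SK) model. Bonilla et al. [4] closed the moment hierarchy of the spherical SK model with a generating function, and noted that the validity of equipartitioning at long times was unclear. MacLaurin [5] formulated an autonomous flow for an empirical process. We know of no error bound for a finite CS closure that holds at all times, nor of a limit on what a closure of given size can achieve. In this letter we obtain both for the model of [2], and then treat a model that ages.

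Several of our tools come from other fields. Zolotarev's points are known to be asymptotically optimal shifts for linear (rational Krylov) reductions of $e^{-tA}$ [6]. Counts of the form $\log(1/\epsilon)\log t$ are familiar from low-rank approximation [7], and the use of the Borsuk–Ulam theorem against nonlinear approximation follows [8]. What is new here is the control of the nonlinear CS flow, including its critical and aging regimes, and the matching bounds for all other closures.

---

The model is
$$
\dot{\boldsymbol\sigma}=-A\boldsymbol\sigma+\boldsymbol\eta,\qquad A=\mu-\mathbf J,\qquad \langle\eta_i(t)\eta_j(t')\rangle=2T\delta_{ij}\delta(t-t'),\tag{1}
$$
with $T>0$ and $\mu\ge2J$. The matrix $\mathbf J$ is drawn from the Gaussian orthogonal ensemble with off-diagonal variance $J^2/N$. We take $N\to\infty$ at fixed time. The eigenvalues $x$ of $A$ then have the distribution
$$
\rho(dx)=\frac{\sqrt{(x-a)(b-x)}}{2\pi J^2}\,dx,\qquad a=\mu-2J,\quad b=\mu+2J .
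$$
We describe a state by its spectral measure $\nu=N^{-1}\sum_x\sigma_x^2\delta_x$, where $\sigma_x$ are the mode amplitudes, and write $\nu[f]=\int f\,d\nu=N^{-1}\boldsymbol\sigma\cdot f(A)\boldsymbol\sigma$. The norm is $Q=\nu[1]$ and the energy is $E=\frac12\nu[x]$. The modes are independent Ornstein–Uhlenbeck processes, so [2]
$$
\frac{d}{dt}\nu_t[f]=-2\nu_t[xf]+2T\rho[f],\qquad 
\nu_t=e^{-2xt}\nu_0+T\,\frac{1-e^{-2xt}}{x}\,\rho .\tag{2}
$$

Fix $M>0$. The class $\mathcal K$ of initial states is defined by
$$
\begin{array}{ll}
\mu>2J:&\quad \nu_0[1]\le M,\\[1mm]
\mu=2J:&\quad \nu_0((0,x])\le M(x/b)^{1/2}\ \text{ for all }x .
\end{array}\tag{3}
$$
In the second case the zero mode may carry any weight. Every initial condition studied in [2], homogeneous or concentrated on one mode, lies in $\mathcal K$ for $M$ large enough. So does every Gibbs state $T'\rho/x$. Below, $C$ and $c$ denote positive constants that depend only on $\mu,J,T,M$.

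By a *closure with $n$ order parameters* we mean a map from states to $\mathbb R^n$, continuous in total variation, together with any rule that predicts the future from the initial value of this map. The rule may be nonlinear, may depend explicitly on time, and may have memory. Let $\epsilon_n$ be the infimum, over all such closures, of the largest error in $Q(t)$ for $t\ge0$ and $\nu_0\in\mathcal K$.

---

We first carry out the CS procedure for a general set of order parameters $\Omega(f)=\nu[f]$, with $f$ in a finite-dimensional space $V$. We allow the spectrum to be cut into intervals, called windows. On each window $V$ consists of the polynomials up to some degree divided by a fixed product $\prod_j(x+p_j)$ with $p_j>0$, and it contains $1$ and $x$. The sub-shells factorise over windows, so we treat a single one and restrict $\rho$ to it.

Let $V_+$ be the set of non-negative elements of $V$. Since $1\in V$, a functional $\Omega$ comes from a positive measure exactly when $\Omega\ge0$ on $V_+$. Suppose that $\Omega(g)=0$ for some non-zero $g\in V_+$. The measure then sits on the zeros of $g$, which are fewer than $\dim V$, and interpolation shows that $\Omega$ determines it. We call it $\hat\nu$.

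For every other $\Omega$ we use the dual form of the Burg maximum entropy problem (compare [9]). The function
$$
\Phi(\theta)=\Omega(\theta)-\rho[\log\theta],\qquad\theta\in V_+,
$$
is strictly convex, lower semicontinuous and coercive. It has a unique minimiser $\theta$, which is continuous in $\Omega$. Variation of $\Phi$ gives $\Omega(g)\ge\rho[g/\theta]$ for $g\in V_+$, with equality at $g=\theta$. The difference is therefore represented by a positive measure on the zeros of $\theta$. Because $\rho[1/\theta]<\infty$, these can only be simple zeros at the spectral edges. Hence $\Omega$ is represented by
$$
\hat\nu=\rho/\theta+q_a\delta_a+q_b\delta_b,\qquad q_a,q_b\ge0,\qquad q_a\theta(a)=q_b\theta(b)=0,\tag{4}
$$
with the weights fixed by $\Omega(1)$ and $\Omega(x)$. This is the only positive measure that represents $\Omega$ and satisfies $\theta\hat\nu=\rho$. These conditions pass to weak limits, so $\hat\nu$ is weakly continuous in $\Omega$. By uniqueness, continuity also holds in the degenerate case above.

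To identify (4) with the CS sub-shell average, give the shell a small thickness, to be removed after $N\to\infty$. Let $g$ be Lipschitz. After subtracting an element of $V$ we may assume that $g$ vanishes at the ends of the window, so that $|g|\le {\rm const}\cdot\theta$ and $\hat\nu[g]=\rho[g/\theta]$. Write volumes in the space of the $N'$ modes of the window as $(2\pi)^{N'/2}e^{Ns/2}$.

For small real $u$, compare with the Gaussian integral of inverse variance $\theta+ug$, regularised by adding a constant that is removed at the end. The part of the shell where $u(\nu[g]-\hat\nu[g])\le-|u|\epsilon$ is found to have
$$
s\le\Omega(\theta)+u\hat\nu[g]-|u|\epsilon-\rho[\log(\theta+ug)]=\Phi(\theta)-|u|\epsilon+O(u^2).
$$
Conversely, take the regularised Gaussian measure of inverse variance $\theta$, and shift the two extreme modes by $\sqrt{Nq_a}$ and $\sqrt{Nq_b}$. This measure concentrates on the shell. Its entropy shows that the whole shell has $s\ge\rho[1]-\rho[\log\theta]=\Phi(\theta)$. Thus $\nu$ concentrates at $\hat\nu$ under equipartitioning, and no replica ansatz is needed.

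The CS equations are therefore
$$
\frac{d}{dt}\hat\nu_t[f]=-2\hat\nu_t[xf]+2T\rho[f],\qquad\hat\nu_0[f]=\nu_0[f]\qquad(f\in V).\tag{5}
$$
For $V={\rm span}\{1,x\}$ they reduce to the equations of [2], whose two regions with non-zero overlap are those where (4) has an atom.

The vector field in (5) is continuous, and a small Euler step maps $\hat\nu$ to a positive measure. Peano's construction thus gives a solution, which is global because the mass grows at most linearly. For non-zero $g\in V_+$ we have $\dot\Omega(g)\ge-2b\,\Omega(g)+2T\rho[g]$, so the form (4) applies at all $t>0$. Our estimates hold for every solution.

---

We now compare (5) with (2). Let $\epsilon_n^{\rm CS}$ be the largest error in $Q$ or $E$, over $t\ge0$ and $\nu_0\in\mathcal K$, of the CS closures with at most $n$ order parameters constructed below. Our main result is that, for all large $n$,
$$
\begin{array}{lrcl}
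\mu>2J:\quad& c\,n^{-2}e^{-\gamma n}&\le\ \epsilon_n\ \le\ \epsilon^{\rm CS}_n\ \le& C\,n\,e^{-\gamma n},\\[2mm]
\mu=2J:\quad& c\,n^{-2}e^{-\pi\sqrt{n/2}}&\le\ \epsilon_n\ \le\ \epsilon^{\rm CS}_n\ \le& C\,n^{3/2}e^{-\pi\sqrt{n/2}} .
\end{array}\tag{6}
$$
Here
$$
\gamma=\pi\,\mathbf K(a/b)\big/\mathbf K\big(\sqrt{1-a^2/b^2}\big),
$$
where $\mathbf K$ is the complete elliptic integral as a function of the modulus. Near criticality $\gamma\simeq\pi^2/[2\log(4b/a)]$.

Both sides of (6) rest on the functions
$$
B(x)=\prod_{j=1}^m\frac{x-p_j}{x+p_j},\qquad p_j>0\text{ distinct}.
$$
The $j$th factor is the transform $\int e^{-2xt}(\cdot)\,dt$ of $\delta(t)-4p_je^{-2p_jt}$. Let $\beta=\delta+h$ be the convolution of these $m$ kernels. Then
$$
B(x)=\int_{[0,\infty)}e^{-2xt}\beta(dt),\qquad \|\beta\|=1+\int_0^\infty|h|\,dt\le2m+1 .\tag{7}
$$
This bound is known in control theory [10], and its proof is short. Since $|B|=1$ on the imaginary axis, convolution with $\beta$ is an isometry of $L^2(\mathbb R)$. Its block from negative to positive times has kernel $h(t+s)$, norm at most $1$ and rank at most $m$. So $h(t+s)=\sum_{i\le m}s_iu_i(t)v_i(s)$, with $0\le s_i\le1$ and continuous unit vectors $u_i,v_i$. Setting $s=t$ and applying the Cauchy–Schwarz inequality gives $\int|h(2t)|dt\le m$.

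Put $w(x)=1$ for $\mu>2J$ and $w(x)=(x/b)^{1/2}$ for $\mu=2J$, and define
$$
W_m=\inf_{p_1,\dots,p_m}\ \max_{a\le x\le b}w(x)|B(x)| .
$$
We need the estimates
$$
\begin{array}{ll}
\mu>2J:&\quad e^{-\gamma m}\le W_m\le2e^{-\gamma m},\\[1mm]
\mu=2J:&\quad e^{-\pi\sqrt{m/2}}\le W_m\le Ce^{-\pi\sqrt{m/2}} .
\end{array}\tag{8}
$$
The first line is Zolotarev's problem: $W_m^2$ is the Zolotarev number of $[-b,-a]$ and $[a,b]$, which lies between $e^{-2\gamma m}$ and $4e^{-2\gamma m}$ (see section 3 of [7]).

The critical upper bound is the case $r=\frac12$ of Ganelius' lemma [11]. It states that for each $r>0$ there are nodes in $(0,1]$ with $\max_{[0,1]}x^r|B|\le C_re^{-\pi\sqrt{rm}}$.

The critical lower bound follows by Newman's argument [12]. The function $\log|(x-p)/(x+p)|$ is negative and has integral $-\pi^2/2$ with respect to $dx/x$. The average of $\log(w|B|)$ over $\log(x/b)\in[-\ell,0]$ is therefore at least $-\ell/4-m\pi^2/2\ell$, and we take $\ell=\pi\sqrt{2m}$.

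For the upper bound in (6) we take as order parameters $Q$, $E$ and the resolvent averages
$$
N^{-1}\boldsymbol\sigma\cdot(A+p_j)^{-1}\boldsymbol\sigma,\qquad j=1,\dots,m .
$$
The error $\Delta_t=\hat\nu_t-\nu_t$ obeys
$$
\frac{d}{dt}\Delta_t[f]=-2\Delta_t[xf],\qquad\Delta_0[f]=0\qquad(f\in V).\tag{9}
$$
Let $B_j\in V$ be the product of the first $j$ factors of $B$, and put $z_j=\Delta[B_j]$. The identity $(x+p_j)B_j=(x-p_j)B_{j-1}$ turns (9) into
$$
\dot z_{j-1}+2p_jz_{j-1}=\dot z_j-2p_jz_j,\qquad\text{so that}\qquad z_{j-1}=z_j-4p_je^{-2p_jt}*z_j .
$$
Hence $z_0=\beta*z_m$, and also $\dot z_0=\beta*\dot z_m$ because $z_m(0)=0$. In other words,
$$
\Delta[1]=\beta*\Delta[B],\qquad\Delta[x]=\beta*\Delta[xB].
$$
Both $\hat\nu$ and $\nu$ are positive, so (7) gives
$$
\max\big(|\Delta_t[1]|,\ b^{-1}|\Delta_t[x]|\big)\le(2m+1)\sup_{s\le t}\,(\hat\nu_s+\nu_s)\big[|B|\big].\tag{10}
$$
For $\mu>2J$ both masses satisfy $\dot Q\le-2aQ+2T$. With Zolotarev's points, the right-hand side of (10) is then at most $4(2m+1)\max(M,T/a)\,e^{-\gamma m}$. Since $n=m+2$, this proves the first upper bound in (6).

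---

At $\mu=2J$ there is no gap, and we must exclude a slow accumulation of spurious weight near $x=0$. Choose distinct $p_j$ with $w|B|\le G$, where $G$ is a constant times $e^{-\pi\sqrt{m/2}}$. Define $\xi$ by
$$
(\xi/b)^{1/2}=22(2m+1)G ,
$$
with $m$ large enough that $\xi\le b/2$. We use two windows. On the slow window $[0,\xi]$ we keep only $1$ and $x$. On the fast window $(\xi,b]$ we keep $1$, $x$, the $m$ functions $1/(x+p_j)$, and the functions $1/(x+y_k)$ with $y_k=2^k\xi\le b$, $k\ge0$. There are $L=O(\sqrt m)$ of the latter.

Consider first the fast window, with all measures restricted to it. Both masses satisfy $\dot Q\le-2\xi Q+2T$, so $Y=\sup_t|\Delta_t[1]|$ is finite. For $y=y_k$, equation (9) shows that $g=\Delta[y/(x+y)]$ satisfies $\dot g=2y(g-\Delta[1])$. Since $g$ is bounded,
$$
g(t)=2y\int_t^\infty e^{-2y(s-t)}\Delta_s[1]\,ds,\qquad\text{and hence}\qquad|g|\le Y .\tag{11}
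$$
By (2) and (3) we have $\nu_t((0,x])\le C(x/b)^{1/2}$ at all times. An integration by parts then gives $\nu_t[y/(x+y)]\le C(y/b)^{1/2}$.

Every $x$ in the window lies in some $[y_k,2y_k]$, so
$$
|B(x)|\le3G\sum_k(b/y_k)^{1/2}\frac{y_k}{x+y_k}.
$$
Writing $\hat\nu+\nu=2\nu+\Delta$ and using (11), we find
$$
(\hat\nu_t+\nu_t)\big[|B|\big]\le CLG+11\,G\,(b/\xi)^{1/2}Y=CLG+\frac{Y}{2(2m+1)} .
$$
Inserted in (10), this gives $Y\le CmLG+Y/2$. Thus $Y\le Cm^{3/2}G$, and (10) yields a bound of the same order for the energy.

On the slow window we use the specific form (4). Let $u_k=\hat\nu[x^k]$, $r_k=\rho[x^k]$ and $\bar x=r_1/r_0$. The $r_k$ with $k=-1,0,1$ are of order $\xi^{k+3/2}$, and $\bar x$ is of order $\xi$.

Here $\theta=\theta_0+\theta_1x$ with $\theta_0\ge0$. So $x\hat\nu=(x/\theta)\rho$, and $x/\theta$ is non-decreasing. Chebyshev's integral inequality gives $u_2\ge\bar xu_1$, with equality if $\theta_0=0$. If $\theta_0>0$ there is no atom, and the same inequality gives $u_0\le u_1r_{-1}/r_0$. Equation (5) now implies
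$$
\dot u_1\le-2\bar x\,(u_1-Tr_0),\qquad \dot U=\frac{2}{\bar x}(u_2-\bar xu_1)\ge0,\qquad\text{where }U=u_0-u_1/\bar x .
$$
By the first inequality and (3), $u_1\le C\xi^{3/2}$ at all times. The quantity $U$ can increase only when $\theta_0>0$, and then $U\le u_0\le C\xi^{1/2}$. As $U(0)\ge-C\xi^{1/2}$, it changes by at most $C\xi^{1/2}$ during the whole evolution. The same is therefore true of $u_0$.

By (2) and (3), the exact mass in this window also changes by at most $C\xi^{1/2}$, and the exact energy is at most $C\xi^{3/2}$. The slow window thus contributes an error of at most $C\xi^{1/2}\le CmG$.

The number of order parameters is $m+O(\sqrt m)$. Taking the largest $m$ for which it does not exceed $n$, we have $\sqrt m=\sqrt n-O(1)$. This proves the second upper bound in (6).

---

For the lower bounds we construct two states that a given closure cannot distinguish. Let $x_0,\dots,x_n\in[a,b]$ maximise
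$$
\prod_jw(x_j)\prod_{j<k}\frac{|x_j-x_k|}{x_j+x_k}.
$$
These points are distinct and positive. Let $B^{(j)}$ be the function $B$ whose zeros are the $x_k$ with $k\ne j$. Maximality in the variable $x_j$ gives $w(x_j)|B^{(j)}(x_j)|\ge W_n$.

For $v\in\mathbb R^{n+1}$ with $\sum_j|v_j|=1$, the state
$$
\nu^v=M\sum_j\max(v_j,0)\,w(x_j)\,\delta_{x_j}
$$
lies in $\mathcal K$ and depends continuously on $v$. By the Borsuk–Ulam theorem, there is a $v$ for which $\nu^v$ and $\nu^{-v}$ have the same $n$ order parameters. They receive the same prediction, while by (2) their true norms differ by
$$
D(t)=M\sum_jv_jw(x_j)e^{-2x_jt}.
$$
Integrate $D$ against the kernel (7) of $B^{(j)}$. Only the $j$th term survives, so $M|v_j|W_n\le(2n+1)\sup_t|D|$. Some $|v_j|$ is at least $1/(n+1)$, and the prediction errs by at least $|D|/2$ for one of the two states. Therefore
$$
\epsilon_n\ge\frac{M\,W_n}{2(n+1)(2n+1)} ,
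$$
which together with (8) completes the proof of (6).

Only $n+1$ modes are involved in this argument. It therefore applies also, as $N\to\infty$, to order parameters that are arbitrary continuous functions of $\boldsymbol\sigma$ for given $\mathbf J$.

The choice of order parameters is essential. Take $\mu=2J$, put $x=2J(1-\cos\varphi)$, and consider
$$
\nu_0^\pm=\frac{M}{2\pi}\big[1\pm\cos(k+1)\varphi\big]d\varphi,\qquad0\le\varphi\le\pi .
$$
Both states lie in $\mathcal K$, and they share the moments $\nu[x^j]$ for $j\le k$. Their norms differ by $Me^{-4Jt}I_{k+1}(4Jt)$, where $I_{k+1}$ is a modified Bessel function. At $4Jt=(k+1)^2$ this is asymptotic to $M/(k\sqrt{2\pi e})$. Every truncation of the moment hierarchy at order $k$, whatever its closure rule, thus has an error of at least $c/k$.

The case $k=2$ also bears on the order parameter of [3]. Realise $\nu_0^\pm$ with prescribed mode amplitudes and independent random signs. The pair $(\boldsymbol\sigma,A\boldsymbol\sigma)$ is then rotation invariant in law. The joint distribution of spins and fields consequently tends to the centred Gaussian with covariances $\nu[1]$, $\nu[x]$ and $\nu[x^2]$. It is the same for the two states, so no closure based on it is exact on $\mathcal K$.

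---

We turn finally to the spherical SK model. Replace $\mu$ in (1) by a multiplier $2J+z(t)$ that enforces $Q=1$, and let $x\in[0,b]$, $b=4J$, denote the eigenvalues of $2J-\mathbf J$. Then $z=T-\nu[x]$, and the energy per spin is $\frac12\nu[x]-J$. We work in the glassy phase $T<J$.

Put $\Gamma=\exp(2\int_0^tz)$ and $\omega=\Gamma\nu$. The exact dynamics is [13]
$$
\frac{d}{dt}\omega[f]=-2\omega[xf]+2T\Gamma\rho[f],\qquad\Gamma=\omega[1]=K_0+2TK*\Gamma,\tag{12}
$$
where $K(t)=\rho[e^{-2xt}]$ and $K_0(t)=\nu_0[e^{-2xt}]$. The kernel $K$ is decreasing, lies between two multiples of $(1+Jt)^{-3/2}$, and satisfies $2T\int_0^\infty K=T/J$. For $t\ge s$ the correlation and response functions are
$$
\mathcal C(t,s)=\sqrt{\frac{\Gamma(s)}{\Gamma(t)}}\;\nu_s\big[e^{-x(t-s)}\big],\qquad
\mathcal R(t,s)=\sqrt{\frac{\Gamma(s)}{\Gamma(t)}}\;K\Big(\frac{t-s}{2}\Big).\tag{13}
$$
After a quench from a homogeneous state both functions age [13].

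The CS closure imposes the differential equation in (12) on $\hat\omega=\hat\Gamma\hat\nu$, for $f\in V$, with $\hat\nu$ as in (4). Solutions exist as before. It predicts the two-time functions by using $\hat\Gamma$ and $\hat\nu$ in (13).

Fix $M\ge2$. We admit all normalised initial states with $\nu_0\ge\rho/M$ and $\nu_0([0,x])\le M\rho([0,x])$ for every $x$. They include the homogeneous state and satisfy $K/M\le K_0\le MK$.

Let $\epsilon$ be sufficiently small and $Jt_*\ge2$. We prove the following two statements.

(i) With at most $C\log(1/\epsilon)\log(Jt_*)$ order parameters, the CS procedure gives the energy to accuracy $\epsilon$, and $\mathcal C$ and $\mathcal R$ to *relative* accuracy $\epsilon$, for all $0\le s\le t\le t_*$.

(ii) If $\epsilon\ge e^{-\sqrt{bt_*}}$, any closure that predicts $\mathcal R(t,0)$ to relative accuracy $\epsilon$ on $[0,t_*]$, for all admitted states, has at least $c\log(1/\epsilon)\log(Jt_*)$ order parameters.

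For (i) we use the windows $[0,\xi],(\xi,2\xi],\dots,(b/2,b]$, with $\xi=2^{-L}b$ and $L$ the least integer such that $\xi t_*\le\frac14$. On each window we keep the polynomials of degree at most $k$, so that $n=(k+1)(L+1)$.

Let $\omega^\circ$ solve the differential equation in (12) for *all* $f$, starting from $\nu_0$, but with the source $\hat\Gamma$ in place of $\Gamma$. Then $\Delta=\hat\omega-\omega^\circ$ obeys (9). On a window $I$ with centre $x_*$ and half-width $d$, define
$$
z_j=\Delta\Big[\Big(\frac{x-x_*}{d}\Big)^j1_I\Big],\qquad
\Lambda(t)=\nu_0(I)e^{-2dt}+2T\rho(I)\int_0^te^{-2d(t-u)}\hat\Gamma(u)\,du .
$$
On the lowest window $x_*=d$ and $2dt\le\frac14$. On the others $x_*=3d$ and $x\ge2d$. In both cases the equation for the mass gives $\hat\omega(I),\omega^\circ(I)\le e^{1/4}\Lambda$, and so $|z_j|\le3\Lambda$ for every $j$.

For $j\le k$ we have $\dot z_j=-2x_*z_j-2dz_{j+1}$ and $z_j(0)=0$. Also $\Lambda(s)\le e^{2d(t-s)}\Lambda(t)$ for $s\le t$. A bound $|z_{j+1}|\le\alpha\Lambda$ therefore implies
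$$
|z_j(t)|\le2d\,\alpha\,\Lambda(t)\int_0^te^{-2(x_*-d)u}du\le\tfrac12\alpha\Lambda(t).
$$
Descending from $j=k+1$, we obtain $|z_j|\le2^{j-k+1}\Lambda$ for all $j$. Expansion of $e^{-x\tau}$ about $x_*$ then gives
$$
\big|\Delta_s[e^{-x\tau}1_I]\big|\le C2^{-k}e^{-d\tau}\Lambda(s)\qquad(0\le s,\tau\le t_*).
$$
Since $x\le4d$ on each window, $\sum_I\rho(I)e^{-2du}\le K(u/4)\le CK(u)$. The same holds with $\nu_0$ and $K_0$. Summing over windows we find, with $\kappa=C2^{-k}$,
$$
\big|\Delta_s[e^{-x\tau}]\big|\le\kappa\Big\{K_0\big(s+\tfrac\tau2\big)+2T\int_0^sK\big(s+\tfrac\tau2-u\big)\hat\Gamma(u)\,du\Big\}=\kappa\,\omega_s^\circ\big[e^{-x\tau}\big].\tag{14}
$$

At $\tau=0$ this says that $\hat\Gamma$ lies between $(1\pm\kappa)(K_0+2TK*\hat\Gamma)$. By iteration, both $\hat\Gamma$ and $\Gamma$ lie between
$$
\Gamma_\pm=\sum_{j\ge0}(1\pm\kappa)^{j+1}(2T)^jK^{*j}*K_0 .
$$
In a convolution of $j+1$ factors at time $t$, one argument is at least $t/(j+1)$. Hence
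$$
(2T)^jK^{*j}*K_0\le M(T/J)^j(j+1)K\Big(\frac{t}{j+1}\Big)\le C(T/J)^j(j+1)^{5/2}K(t).\tag{15}
$$
Because $T<J$, it follows for small $\kappa$ that $\Gamma_+-\Gamma_-\le C\kappa K\le C\kappa\Gamma$. Thus $\hat\Gamma=(1+O(\kappa))\Gamma$ on $[0,t_*]$, with a constant independent of $t_*$.

By positivity, $\omega^\circ[f]=(1+O(\kappa))\,\omega[f]$ for every $f\ge0$. Together with (14), this gives relative errors $O(\kappa)$ in (13). The bounds on $z_0$ and $z_1$ give $|\Delta[x]|\le C\kappa\Gamma$, which controls the energy. Taking $k$ of order $\log(1/\epsilon)$ proves (i).

For (ii), put $u_*=\log(bt_*)$, $h=\min(1,u_*/(2n+2))$ and $x_j=be^{-jh}$ for $j=0,\dots,n+1$. The vectors $v$ with $\max_j|v_j|=1$ and $\sum_jv_jx_j^{3/2}=0$ form a centrally symmetric $n$-sphere. To each we associate
$$
\nu^v=(1-S)\rho+c_0h\sum_j\max(v_j,0)(x_j/b)^{3/2}\delta_{x_j},
$$
where $S$ is the total weight of the atoms. It takes the same value for $v$ and $-v$. For a small absolute constant $c_0$ these states are admitted, since the atoms in $[0,x]$ then weigh at most $\frac12\rho([0,x])$.

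Again some pair $\nu^{\pm v}$ has equal order parameters. Let $\delta\Gamma$ and $\delta K_0$ be the differences of $\Gamma$ and $K_0$ between the two. By (15), $\Gamma\le CK$ and $K*K\le CK$. The assumed accuracy for $\mathcal R(t,0)$ therefore gives $|\delta\Gamma|\le C\epsilon K$ on $[0,t_*]$, and (12) gives
$$
|\delta K_0|=|\delta\Gamma-2TK*\delta\Gamma|\le C\epsilon K .
$$
In the variable $u=\log(bt)$ this implies
$$
\Big|\sum_jv_jF(u-jh)\Big|\le C\epsilon/h,\qquad F(u)=\exp\big(\tfrac32u-2e^u\big),\tag{16}
$$
for $u\le u_*$. For $u>u_*$ every argument $u-jh$ exceeds $u_*/2$, so the sum is at most $Ch^{-1}e^{-\sqrt{bt_*}}$. Thus (16) holds for all $u$.

The transform $\tilde F(q)=\int F(u)e^{-iqu}du$ equals $2^{iq-3/2}$ times Euler's gamma function at $\frac32-iq$. It has no zeros, and by Stirling's formula both $1/\tilde F$ and its derivative are $O(e^{2|q|})$. Fix a smooth, compactly supported $\chi$ with $\sum_{l\in\mathbb Z}\chi(q+2\pi l)=1$, and set
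$$
\psi(u)=\frac h{2\pi}\int\frac{\chi(hq)}{\tilde F(q)}\,e^{-iqu}\,dq .
$$
Then $\int\psi(u)F(u-jh)\,du=\delta_{j0}$ for all integers $j$. Plancherel's theorem gives $\|\psi\|_1\le C(\|\psi\|_2+\|u\psi\|_2)\le e^{C/h}$.

Integrating (16) against translates of $\psi$, we obtain $1=\max_j|v_j|\le\epsilon\,e^{C/h}$. For small $\epsilon$ this forces $h\le C/\log(1/\epsilon)<1$. Hence $2n+2=u_*/h\ge c\log(1/\epsilon)\,u_*$, which proves (ii).

---

In summary, the number of order parameters needed for accuracy $\epsilon$ is
$$
\begin{array}{lll}
\text{linear model, }\mu>2J,&\text{all times:}&(1+o(1))\,\gamma^{-1}\log(1/\epsilon),\\[1mm]
\text{linear model, }\mu=2J,&\text{all times:}&(1+o(1))\,(2/\pi^2)\log^2(1/\epsilon),\\[1mm]
\text{spherical model, }T<J,&\text{up to time }t_*:&\text{of order }\log(1/\epsilon)\log(Jt_*),
\end{array}
$$
and in each case the CS procedure attains it. No finite closure of the linear model is exact, but the errors found in [2] can be made uniformly small without giving up equipartitioning. For instance, (6) shows that the critical law $t^{-1/2}$ is reproduced with small relative error for $t\ll n^{-3}e^{\pi\sqrt{2n}}$. In the spherical model, aging costs a fixed number of order parameters per decade of time.

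The proofs rely on the independent relaxation of eigenmodes, up to a common multiplier. They do not cover Ising spins or $p$-spin interactions with $p\ge3$.
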